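\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dx}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\co}[1]{\langle #1\rangle}
\allowdisplaybreaks
\title{Correlations and positivity for elliptic symplectic and orthogonal Schur measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We deform the symplectic and orthogonal Schur measures by an elliptic nome $p$. The deformed measures, and the processes built from them, are defined for every rank, every number of parameters and every $0\le p<1$. They are determinantal, and their kernel is a double contour integral of theta functions. We prove that they are true probability measures throughout this range, and that for $p>0$ no further specialization is positive at all ranks and levels. Special cases include the measure of affine level--rank duality and a measure involving two symplectic characters.
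\end{abstract}

\section{Introduction}

Let $X=(x_1,\dots,x_n)$ and $Y=(y_1,\dots,y_m)$ with $m\le n$. Let $\chi_\lambda(X)$ be one of the classical characters $sp_\lambda(x^{\pm1})$, $o_\lambda(x^{\pm1})$, $o_\lambda(x^{\pm1},1)$. The Cauchy identities for these characters \cite{KT} take the form
\begin{equation}\label{eq:classical}
\prod_{i=1}^n\prod_{j=1}^m\frac1{(1-y_jx_i)(1-y_j/x_i)}=\sum_\lambda c_\lambda\,\chi_\lambda(X),\qquad c_\lambda\propto s_\lambda(Y).
\end{equation}
Dividing the terms on the right by their sum gives the symplectic and orthogonal Schur measures. Betea \cite{Bet} proved that they are determinantal, with a double contour integral kernel.

In this paper we replace $1-z$ by the theta function $\theta(z)=\prod_{j\ge0}(1-p^jz)(1-p^{j+1}/z)$. We construct \emph{elliptic characters} $\chi^h_\lambda$ for which the expansion
\begin{equation}\label{eq:cauchy}
\prod_{i=1}^n\frac{\prod_{j=1}^k\theta(-y'_jx_i)\,\theta(-y'_j/x_i)}{\prod_{j=1}^m\theta(y_jx_i)\,\theta(y_j/x_i)}=\sum_{\ell(\lambda)\le n}c_\lambda\,\chi^h_\lambda(X)
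\end{equation}
defines a determinantal probability measure, with no relation imposed among $n$, $m$ and $k$. Here $h$ is $k-m$ up to a fixed shift. The theorem of \cite{Bet} for the measures \eqref{eq:classical} is the case $p=0$, $k=0$, $m\le n$.

\paragraph{Background.}
The measures \eqref{eq:classical} are analogues of Okounkov's Schur measure \cite{Oko}. Cuenca and Mucciconi \cite{CM} extended the symplectic one to a determinantal process built from universal characters. Their process is signed in general, and they ask when it is positive. Determinantal processes with a wall were found at $X=(1,\dots,1)$ by Borodin and Kuan \cite{BK} and by Cerenzia \cite{Cer}. Nazarov, Nikitin and Selemenchuk \cite{NNS} study the symplectic skew Howe measure with all parameters equal to $1$. Measures coming from dual Littlewood identities are treated in \cite{CJ}. All of this work concerns $p=0$.

Theta functions occur in the kernels of Borodin's periodic Schur process \cite{Bor}, which is of type A, and of Katori's continuous point processes \cite{Kat}. Markov chains on the dominant weights of affine Lie algebras were studied in \cite{Def,LLP}. The integrable affine characters used there are holomorphic theta quotients, and there are finitely many at each level. So they cannot expand \eqref{eq:cauchy} once $m>0$. We complete them to a basis using partial theta series. Such series appear in the level $-1$ character formulas of Kac and Wakimoto \cite{KW2}.

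\paragraph{Main results.}
The construction has sixteen types, which deform the classical characters in different ways. All results hold for every type. Iterating \eqref{eq:cauchy} together with a branching rule gives a measure on sequences of partitions, which we call the elliptic process.

\medskip\noindent\textbf{Theorem A.} For all $n,m,k$ and $0\le p<1$, the measure defined by \eqref{eq:cauchy} is determinantal, and so is the elliptic process. The kernel is an explicit double contour integral containing the factor $\theta(w^2)/\theta(wz)\theta(w/z)$.

\medskip
See Theorem~\ref{thm:corr}, where the theta quotient in \eqref{eq:cauchy} may be replaced by an arbitrary symmetric analytic function. Once the characters are defined, the proof combines the Eynard--Mehta theorem with elliptic Lagrange interpolation. Most of the work goes into the next two results.

\medskip\noindent\textbf{Theorem B.} For all $n,m,k$ and $0\le p<1$, these are probability measures whenever $X$ and the parameters are positive and lie in the domain of convergence.

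\medskip\noindent\textbf{Theorem C.} Let $0<p<1$. Suppose that multiplication by $\prod_i g(x_i)$ has nonnegative coefficients in the elliptic characters, at all ranks and at infinitely many positive levels. Then $g$ is a positive multiple of a theta quotient as in \eqref{eq:cauchy}.

\medskip
These are Theorems~\ref{thm:pos} and~\ref{thm:converse}. Together they classify the positive specializations for $p>0$. In particular, the Plancherel specialization does not survive the deformation.

\medskip\noindent\textbf{Theorem D.} Put $q=\sqrt p$. The family \eqref{eq:cauchy} contains the level--rank duality measure of the affine Lie algebras $C_n^{(1)}$ and $C_k^{(1)}$. It also contains the measure
\begin{equation}\label{eq:fermi}
\mathfrak m(\lambda)\ \propto\ sp_\lambda(X)\,sp_\lambda(Y/q)\prod_{i=1}^n\frac1{q^{l_i}+q^{-l_i}},\qquad l_i=\lambda_i+n-i+1 ,
\end{equation}
where $m=n$. As $q\to0$, \eqref{eq:fermi} tends to the symplectic Schur measure.

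\medskip
This is part of Theorem~\ref{thm:explicit}.

\paragraph{Outline.}
Section~\ref{sec:prelim} defines the characters. Section~\ref{sec:corr} proves Theorem A, Section~\ref{sec:pos} proves Theorems B and C, and Section~\ref{sec:explicit} proves Theorem D. Section~\ref{sec:end} lists what remains open.

\paragraph{Notations.}
Throughout, $0\le p<1$, $q=\sqrt p$ and $(a)_\infty=\prod_{j\ge0}(1-ap^j)$. A sign $\pm$ in an argument means a product, so $\theta(yz^\pm)=\theta(yz)\theta(y/z)$. Half-integer powers of $z$ are functions of $\log z$; all our integrands are single valued. The constants implicit in $\propto$ do not depend on $\lambda$.

\section{Theta functions and elliptic characters}\label{sec:prelim}

\subsection{Types and coordinates}

Put
\[
\vartheta_1=(z^{1/2}-z^{-1/2})(pz^\pm)_\infty,\quad \vartheta_2=(z^{1/2}+z^{-1/2})(-pz^\pm)_\infty,\quad \vartheta_3=(-qz^\pm)_\infty,\quad\vartheta_4=(qz^\pm)_\infty,
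\]
\[
[x,z]=(x+x^{-1}-z-z^{-1})(px^\pm z^\pm)_\infty=x^{-1}\theta(xz^\pm).
\]
A \emph{type} is a subset $S\subseteq\{1,2,3,4\}$. It determines
\[
d=\prod_{i\in S}\vartheta_i,\qquad \eta=(-1)^{\one_{1\in S}},\qquad\sigma=(-1)^{\one_{4\in S}},\qquad\varepsilon=\eta\sigma,\qquad l_0=\tfrac12|S\cap\{1,2\}|,\qquad L=l_0+\Z_{\ge0}.
\]
A \emph{level} is a number $h\in\frac12|S|+\Z$. For $1\le r<1/q$, let $\Hs_r$ be the Banach space of series $g=\sum_{l\in l_0+\Z}g_lz^l$ with $g_{-l}=\eta g_l$ and $\sum|g_l|r^{|l|}<\infty$. Put $\phi_l=z^l+\eta z^{-l}$ for $l\ne0$, and $\phi_0=1$. Then $g=\sum_{l\in L}g_l\phi_l$.

The \emph{coordinates} of $g$ at level $h$ are, for $l\in L$,
\begin{equation}\label{eq:coord}
\co{g}^h_l=g_l-\one_{l>h>0}\,\sigma p^{l-h}g_{2h-l}=\oint g(z)\tilde B^h_l(z)\frac{\dx z}{2\pi\im z},\qquad \tilde B_l^h=z^{-l}-\one_{l>h>0}\,\sigma p^{l-h}z^{l-2h}.
\end{equation}
When $l>h>0$ we have $|2h-l|<l$, and $p^{l-h}\to0$ as $l\to\infty$. So the map $(g_l)_{l\in L}\mapsto(\co g^h_l)_{l\in L}$ is the identity plus a strictly triangular compact operator. It is therefore an isomorphism, both of $\ell^1(L,r^l)$ and of $\ell^2(L)$. Thus $g=\sum_{a\in L}\co g_a^hB^h_a$ in $\Hs_r$, where $B_a^h$ has coordinates $\co{B_a^h}_l^h=\one_{l=a}$. Solving the triangular system gives $B^h_a=\phi_a$ for $h\le0$, and
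\begin{equation}\label{eq:B}
B^h_a=\sum_j\varepsilon^jp^{j(a+hj)}\phi_{a+2hj}\qquad(h>0),
\end{equation}
where $j$ runs over $\Z$ if $0<a<h$, and over $\Z_{\ge0}$ otherwise.

Call $l\in L$ \emph{inner} at level $h$ if $l<h$, or if $l=h$ and $\sigma=1$. The other sites are \emph{outer}. For $p>0$, the equation
\begin{equation}\label{eq:theta}
g(z)=\sigma(qz)^{2h}g(1/pz)
\end{equation}
says that $g_l=\sigma p^{l-h}g_{2h-l}$ for all $l$. Hence, for $h>0$, its $\eta$-symmetric solutions holomorphic on $\C^*$ are spanned by the $B_a^h$ with $a$ inner. For $a$ outer, $B^h_a$ is a partial theta series.

The function $d$ satisfies \eqref{eq:theta} with $h=|S|/2$, and multiplication by $\theta(yz^\pm)$ raises $h$ by one. At the level
\[
h_0=n-1+\tfrac12|S|
\]
there are exactly $n$ inner sites. It follows that
\begin{equation}\label{eq:span}
d(z)\prod_{i\ne j}[x_i,z]\ \in\ \operatorname{span}\{B^{h_0}_a:\ l_0\le a<l_0+n\},\qquad 1\le j\le n.
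\end{equation}
For $p=0$, and in the trivial case $h_0=0$, \eqref{eq:span} holds by counting degrees.

\subsection{Characters, Pieri rule and branching rule}

In rank $n$, a partition $\lambda$ with $\ell(\lambda)\le n$ has \emph{particles} $l_i=\lambda_i+n-i+l_0\in L$, for $1\le i\le n$. We write $m_i$ for the particles of $\mu$. Define
\begin{equation}\label{eq:chi}
\chi^h_\lambda(X)=\frac{\det[B^h_{l_i}(x_j)]_{i,j=1}^n}{\prod_id(x_i)\prod_{i<j}[x_i,x_j]} .
\end{equation}
This is holomorphic for $q<|x_i|<1/q$, and invariant under permutations and inversions of the $x_i$.

At $p=0$, \eqref{eq:chi} is Weyl's formula. It gives $sp_\lambda(x^{\pm1})$, $o_\lambda(x^{\pm1})$ and $o_\lambda(x^{\pm1},1)$ when $S\cap\{1,2\}$ is $\{1,2\}$, $\emptyset$ and $\{1\}$ respectively. For $p>0$, the function $\chi^{h_0}_\emptyset$ is elliptic without poles in each variable. It is therefore a constant $C_n$, as in the Macdonald identities \cite{RS}. We have $C_n\ne0$ because the $B_a^{h_0}$ are linearly independent.

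A \emph{multiplier} is a function $g(z)=g(1/z)$ holomorphic near the unit circle. For levels $h,h'$ put
\[
M_g^{h,h'}(a,b)=\co{gB^h_a}^{h'}_b,\qquad P_g^{h,h'}(\mu,\lambda)=\det[M_g^{h,h'}(m_i,l_j)]_{i,j=1}^n .
\]
Suppose that $g$ is holomorphic near $1/r\le|z|\le r$, and that $1/r<|x_i|<r$. The Cauchy--Binet formula gives the Pieri rule
\begin{equation}\label{eq:pieri}
\chi^h_\mu(X)\prod_{i=1}^ng(x_i)=\sum_\lambda P_g^{h,h'}(\mu,\lambda)\,\chi^{h'}_\lambda(X).
\end{equation}
The identity \eqref{eq:cauchy} is the case $\mu=\emptyset$, from level $h_0$ to level $h=h_0+k-m$, divided by $C_n$.

For the branching rule, let $1/r<|x|<r$ and choose $\psi\in\Hs_r$ with $(\psi/d)(x)\ne0$. Put
\[
D_xg=\frac{g-(g/\psi)(x)\,\psi}{[x,\cdot\,]} .
\]
The only zeros of $[x,\cdot\,]$ in $1/r\le|z|\le r$ are $x^{\pm1}$, and the numerator cancels them. So $D_x$ is bounded on $\Hs_r$. With $\psi=\phi_{l_0}$, the bound is locally uniform in $x$. Column operations in \eqref{eq:chi}, followed by Cauchy--Binet, give
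\begin{gather}
\chi^h_\lambda(x_1,\dots,x_{n-1},x)=\sum_{\ell(\mu)\le n-1}\chi^h_{\lambda/\mu}(x)\,\chi^{h-1}_\mu(x_1,\dots,x_{n-1}),\label{eq:branch}\\
\chi^h_{\lambda/\mu}(x)=\det\Big[(B^h_{l_i}/d)(x),\ \co{D_xB^h_{l_i}}^{h-1}_{m_1},\dots,\co{D_xB^h_{l_i}}^{h-1}_{m_{n-1}}\Big]_{i=1}^n .\label{eq:skew}
\end{gather}
Changing $\psi$ adds multiples of the first column to the others, so \eqref{eq:skew} does not depend on $\psi$. All these operators are bounded on $\ell^1(L,r^l)$. Hence all sums here and in the next section converge absolutely.

\section{Correlation functions}\label{sec:corr}

Fix a type, a radius $1<r<1/q$, and $x_1,\dots,x_n$ with $1/r<|x_i|<r$. Start from the rank $n_0=n$, the level $h_0$ and the partition $\lambda^0=\emptyset$. For $t=1,\dots,T$ make one of the following steps.
\begin{itemize}
\item A \emph{Pieri step}. Put $n_t=n_{t-1}$. Choose a level $h_t$ and a multiplier $g_t$ that is holomorphic near $1/r\le|z|\le r$ and nonzero at $x_1,\dots,x_{n_t}$. Put $W_t=P_{g_t}^{h_{t-1},h_t}$.
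\item A \emph{branching step}. Put $n_t=n_{t-1}-1$, $h_t=h_{t-1}-1$, $g_t=1$ and $W_t(\lambda,\mu)=\chi^{h_{t-1}}_{\lambda/\mu}(x_{n_{t-1}})$.
\end{itemize}
The \emph{elliptic process} is the measure
\begin{equation}\label{eq:process}
\mathfrak m(\lambda^1,\dots,\lambda^T)=\frac1Z\prod_{t=1}^TW_t(\lambda^{t-1},\lambda^t)\cdot\chi^{h_T}_{\lambda^T}(x_1,\dots,x_{n_T}),\qquad Z=C_n\prod_{t=1}^T\prod_{i\le n_t}g_t(x_i).
\end{equation}
It has total mass one, by \eqref{eq:pieri} and \eqref{eq:branch}. A single Pieri step gives the measure defined by \eqref{eq:cauchy}. Put
\[
F_t(z)=d(z)\prod_{u\le t}g_u(z)\prod_{i\le n_t}[x_i,z].
\]

\begin{thm}\label{thm:corr}
Let $(t_1,a_1),\dots,(t_\nu,a_\nu)$ be distinct points of $\{1,\dots,T\}\times L$. Then
\[
\mathfrak m\big(a_i\text{ is a particle of }\lambda^{t_i}\text{ for all }i\big)=\det[K(t_i,a_i;t_j,a_j)]_{i,j=1}^\nu,
\]
where
\begin{align*}
K(s,a;t,b)={}&\oint_{|z|=r}\oint_\Gamma B^{h_s}_a(w)\,\tilde B^{h_t}_b(z)\,\frac{F_t(z)}{F_s(w)}\,\frac{(p)_\infty^2\,\theta(w^2)}{2\,\theta(wz)\,\theta(w/z)}\,\frac{\dx w\,\dx z}{(2\pi\im)^2wz}\\
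&-\one_{s<t}\oint_{|z|=r}B^{h_s}_a(z)\,\tilde B^{h_t}_b(z)\,\frac{F_t(z)}{F_s(z)}\,\frac{\dx z}{2\pi\im z}.
\end{align*}
The contours are counterclockwise, and $\Gamma$ consists of small circles around the distinct points among $x_j^{\pm1}$, $j\le n_s$.
\end{thm}

We use the Eynard--Mehta theorem in the following form \cite[Theorem 1.4]{BR}. Take countable sets $\mathfrak X_0,\dots,\mathfrak X_T$, matrices $w_t$ on $\mathfrak X_{t-1}\times\mathfrak X_t$, row vectors $\Phi_1,\dots,\Phi_n$ on $\mathfrak X_0$, and column vectors $\Psi_1,\dots,\Psi_n$ on $\mathfrak X_T$. Suppose that $\Phi_iw_1\cdots w_T\Psi_j=\one_{i=j}$, with absolutely convergent sums. Give a sequence of $n$-element subsets the product of the corresponding minors of $\Phi,w_1,\dots,w_T,\Psi$ as its weight. This measure is determinantal, with kernel
\begin{equation}\label{eq:EM}
\sum_j(w_{s+1}\cdots w_T\Psi_j)(a)\,(\Phi_jw_1\cdots w_t)(b)-\one_{s<t}(w_{s+1}\cdots w_t)(a,b).
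\end{equation}

\begin{proof}
Both sides are holomorphic in $X$, so we may assume that the $2n$ points $x_j^{\pm1}$ are distinct. Appending branching steps does not change the law of the earlier partitions, so we may also assume $n_T=0$. For $j\le n_t$ put $\psi_j^t=F_t/[x_j,\cdot\,]$. Among $x_1,\dots,x_{n_t}$, this function is nonzero only at $x_j$.

We keep the number of particles equal to $n$ by adding absorbing states, a variant of the virtual particles of \cite{BFPS}. Let $\mathfrak X_t=L\cup\{\partial_j:n_t<j\le n\}$. Identify a row vector on $L\subseteq\mathfrak X_t$ with the element of $\Hs_r$ having those coordinates at level $h_t$. Let $w_t$ fix each $\partial_j\in\mathfrak X_{t-1}$. On $\Hs_r$, let it act by $g\mapsto g_tg$ at a Pieri step. At a branching step, let it act by
\[
g\longmapsto D_{x_j}g+(g/d)(x_j)\,\partial_j,\qquad\text{where }j=n_{t-1}\text{ and }\psi=\psi_j^{t-1}.
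\]
Take $\Phi_j=\psi_j^0$. This vector is carried to $\psi^t_j$ as long as $j\le n_t$, and afterwards to a nonzero multiple of $\partial_j$. Let $\Psi_j$ be the $\partial_j$-coordinate divided by that multiple. Then $\Phi_iw_1\cdots w_T\Psi_j=\one_{i=j}$.

We check that the resulting measure is \eqref{eq:process}. The $\psi_j^0$ are independent, so by \eqref{eq:span} the minor of $\Phi$ is nonzero only at $\lambda^0=\emptyset$. A configuration of nonzero weight contains every available $\partial_j$ at every time. On such configurations the minor of $w_t$ is $W_t$, up to a sign depending only on $t$. Both measures have mass one, so they agree.

It remains to compute \eqref{eq:EM}. Write
\[
B_a^{h_s}=\sum_{j\le n_s}\alpha_j\psi_j^s+g^\circ,\qquad \alpha_j=B^{h_s}_a(x_j)/\psi_j^s(x_j).
\]
The function $g^\circ$ vanishes at $x_1,\dots,x_{n_s}$. It is therefore carried to $g^\circ F_t/F_s$ at time $t>s$, with no component along any $\partial_j$. So the first factor in \eqref{eq:EM} is $\alpha_j$ for $j\le n_s$, and zero otherwise. The kernel is thus $\sum_j\alpha_j\co{\psi_j^t}_b^{h_t}$ for $s\ge t$, and $-\co{g^\circ F_t/F_s}_b^{h_t}$ for $s<t$. In both cases
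\begin{equation}\label{eq:sumform}
K(s,a;t,b)=\Big\langle\sum_{j\le n_s}\alpha_j\frac{F_t}{[x_j,\cdot\,]}-\one_{s<t}\,B_a^{h_s}\frac{F_t}{F_s}\Big\rangle^{h_t}_b .
\end{equation}
The function in brackets lies in $\Hs_r$, so \eqref{eq:coord} may be integrated over $|z|=r$.

The derivative of $[x,w]$ in $w$ at $w=x$ is $(p)_\infty^2\theta(x^2)/x^2$. Hence
\[
\frac{\alpha_j}{[x_j,z]}=\operatorname*{Res}_{w=x_j}\ \frac{B^{h_s}_a(w)}{F_s(w)}\,\frac{(p)_\infty^2\,\theta(w^2)}{\theta(wz)\,\theta(w/z)}\,\frac{\dx w}w .
\]
This differential is invariant under $w\mapsto1/w$, so it has the same residue at $1/x_j$. Substituting into \eqref{eq:sumform} gives the stated kernel.
\end{proof}

\begin{rem}
At $p=0$ we have $B_a=\phi_a$ and $\tilde B_b=z^{-b}$. The theta factor becomes $(1-w^2)/(1-wz)(1-w/z)$, which is the factor in the symplectic kernel of \cite{Bet}.
\end{rem}

\section{Positivity}\label{sec:pos}

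We single out two kinds of Pieri steps.
\begin{itemize}
\item An \emph{$E$-step} multiplies by $\theta(-yz^\pm)$, with $y>0$, and raises the level by one.
\item An \emph{$H$-step} multiplies by $1/\theta(yz^\pm)$, with $q\le y<1$ and $y>0$, and lowers the level by one.
\end{itemize}
A matrix or kernel is \emph{totally nonnegative} (TN) if all its minors are nonnegative.

\begin{thm}\label{thm:pos}
Let $0\le p<1$. For every type and level, the matrices $M_g$ of $E$-steps and $H$-steps are TN. For $q<x,x_i<1/q$ we have $\chi^h_{\lambda/\mu}(x)\ge0$ and $\chi^h_\lambda(X)\ge0$.

Consequently, let \eqref{eq:process} consist of $E$-steps, $H$-steps and branching steps in any order. Suppose that $q<x_i<1/q$ for all $i$, and that $y<x_i<1/y$ for the parameter $y$ of each $H$-step. Then \eqref{eq:process} is a probability measure. The same holds for the measure defined by \eqref{eq:cauchy}.
\end{thm}

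We use the following standard facts \cite{And}.
\begin{enumerate}
\item[(T1)] Absolutely convergent products and entrywise limits of TN matrices are TN.
\item[(T2)] A nonnegative tridiagonal matrix with dominant diagonal is TN.
\item[(T3)] If a finite TN matrix $M$ is invertible, then $[(-1)^{i+j}(M^{-1})_{ij}]$ is TN.
\item[(T4)] A TN matrix does not increase the number of sign changes of a real vector.
\end{enumerate}

\subsection{A Gaussian kernel}

Let $0<p<1$ and $\gamma(x)=p^{x^2/2}$. In this subsection $\eta,\sigma$ are arbitrary signs and $h$ is real. Formula \eqref{eq:coord} defines $\co f^h_b$ for any function $f$ on $\R$ and any real $b\ge0$. Likewise $B^h_a$ makes sense for real $a\ge0$, where we exclude $a=0$ if $\eta=-1$. Let $\beta^h_a$ be the signed measure obtained from $B^h_a$ by replacing each $z^l$ by the point mass $\delta_l$.

\begin{lem}\label{lem:gauss}
If $h\ge0$ or $h\le-\frac12$, the kernel $G^h(a,b)=\co{\gamma*\beta^h_a}^{h+1/2}_b$ is TN.
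\end{lem}

The proof identifies $G^h$ with a heat kernel on the half-line having a barrier at $h$ that can be crossed in one direction only. It is then an argument of Karlin--McGregor type \cite{KM}.

\begin{proof}
Let $h>0$ first. We may assume $a\notin\{0,h\}$ and $b\notin\{0,h+\frac12\}$, since the excluded rows and columns are positive multiples of one-sided limits of the others. For rows and for $b=0$, take the limit from above. For $b=h+\frac12$, take it from below.

Put $u_a=\sum_j\varepsilon^j(\delta_{a+2hj}+\eta\delta_{-a-2hj})$, with $j$ as in \eqref{eq:B}. Put $\mathcal Cu(x)=u(x)-\one_{x>h}\,\sigma u(2h-x)$ for $x>0$. With $\hat b=2hb/(2h+1)$, we have
\[
j(a+hj)=\frac{(a+2hj)^2-a^2}{4h},\qquad\frac{x^2}{4h}+\frac{(b-x)^2}2=\frac{b^2}{4h+2}+\frac{2h+1}{4h}(x-\hat b)^2 .
\]
The map $b\mapsto\hat b$ carries the reflection in $h+\frac12$ to the reflection in $h$. Therefore
\[
G^h(a,b)=\text{const}\cdot p^{-a^2/4h}\,p^{b^2/(4h+2)}\;\mathcal C(\varphi*u_a)(\hat b),
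\]
where the constant is positive and $\varphi$ is a centred Gaussian density of some variance $v$. It suffices to show that $\mathcal C(\varphi*u_a)(x)$ is TN in $(a,x)$.

Take an integer $N\ge2$, put $\xi=h/N$, and consider $\eta$-symmetric functions on the lattice $\xi(\Z+\frac12)$. For $a>0$ in this lattice, $\mathcal Cu_a$ is the indicator of $a$. Let
\[
Au(x)=\tfrac16\big(u(x-\xi)+4u(x)+u(x+\xi)\big).
\]
This operator commutes with the reflections in $0$ and in $h$. So, writing $c=\mathcal Cu$,
\[
6\,\mathcal CAu(x)=\begin{cases}
(4+\eta)\,c(x)+c(x+\xi),&x=\xi/2,\\
c(x-\xi)+(4+\sigma)\,c(x)+c(x+\xi),&x=h-\xi/2,\\
(4-\sigma)\,c(x)+c(x+\xi),&x=h+\xi/2,\\
c(x-\xi)+4c(x)+c(x+\xi),&\text{otherwise.}
\end{cases}
\]
By (T2) and (T1), the matrix $\mathcal C(A^Ju_a)(x)$ is TN for every $J$.

Take $J=\lfloor3v/\xi^2\rfloor$, let $N\to\infty$, and approximate $a$ and $x$ by lattice points. The operator $A^J$ is convolution with the law of a random walk $S_J$ of variance at most $v$. By the local limit theorem, $\xi^{-1}\mathbb P(S_J=x)\to\varphi(x)$. The law of $S_J$ is symmetric and unimodal, so Chebyshev's inequality gives $\xi^{-1}\mathbb P(S_J=x)\le8v|x|^{-3}$. This dominates the sum over $j$ in $u_a$. Hence $\xi^{-1}\mathcal C(A^Ju_a)(x)\to\mathcal C(\varphi*u_a)(x)$, and the case $h>0$ follows.

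For $a>0$, dominated convergence gives $G^h(a,b)\to(1-\varepsilon p^a)^{-1}G^0(a,b)$ as $h\downarrow0$. So $G^0$ is TN; the row $a=0$ again follows by continuity. Finally, as $h\to\infty$, $G^h$ tends to the kernel shared by all $h\le-\frac12$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pos}}

\emph{$E$-steps.} The entries are continuous in $p$, so assume $p>0$, and write $y=p^{\omega+1/2}$. By the triple product identity, the coefficients of $z^j$ in $\theta(-yz)$ and $\theta(-y/z)$ are positive constants times $\gamma(j+\omega)$ and $\gamma(j-\omega)$. So for $l,l'\in l_0+\Z$, the coefficient of $z^{l'}$ in $z^l\theta(-yz^\pm)$ is a positive constant times
\[
\sum_{x\in l_0+\omega+\Z}\gamma(x-l)\,\gamma(l'-x).
\]
The substitution $x\mapsto l+l'-x$ shows that this sum is unchanged when $\omega$ is replaced by $-\omega$. Up to a positive factor, we may therefore sum over
\[
\Sigma=(l_0+\omega+\Z)\cup(l_0-\omega+\Z).
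\]
Thus an $E$-step is a convolution with $\gamma$, a restriction to $\Sigma$, and another convolution with $\gamma$.

Since $2l_0$ and $2h$ are integers, $\Sigma$ is invariant under both $x\mapsto-x$ and $x\mapsto2h+1-x$. As in Section~\ref{sec:prelim}, an $\eta$-symmetric $f\in\ell^1(\Sigma)$ then expands as $\sum_x\co f_x^{h+1/2}\beta_x^{h+1/2}$. The sum is over $x\in\Sigma$ with $x\ge0$, omitting $0$ if $\eta=-1$. Hence the matrix of the $E$-step is a positive multiple of
\[
\sum_xG^h(a,x)\,G^{h+1/2}(x,b).
\]
This is TN by Lemma~\ref{lem:gauss} and (T1).

\medskip
\emph{$H$-steps.} Let $S'$ be obtained from $S$ by exchanging $1\leftrightarrow2$ and $3\leftrightarrow4$. It has the same $L$ and the same levels, and its signs are $\eta'=\eta(-1)^{2l_0}$ and $\sigma'=\sigma(-1)^{2h-2l_0}$. Put $(\mathcal Jg)_l=(-1)^{l-l_0}g_l$. From \eqref{eq:coord},
\begin{equation}\label{eq:J}
\co{\mathcal Jg}^{h}_l\text{ in type }S'\quad=\quad(-1)^{l-l_0}\co g^h_l\text{ in type }S.
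\end{equation}
Let $U$ be the matrix of multiplication by $\theta(yz^\pm)$ from level $h-1$ to level $h$. The matrix of the $H$-step is $U^{-1}$. By \eqref{eq:J}, $[(-1)^{a-b}U(a,b)]$ is the matrix of an $E$-step of type $S'$, so it is TN. Let $U_N$ be the truncation of $U$ to the first $N$ sites. By (T3) and (T1), it suffices to prove that $U_N$ is invertible for large $N$ and that $U_N^{-1}\to U^{-1}$ entrywise.

This is the usual finite section argument. Identify a sequence $(c_l)$ with $\sum c_l\phi_l$ in $L^2$ of the unit circle, and let $\Pi_N$ be the orthogonal projection onto the first $N$ sites. By Section~\ref{sec:prelim}, $U$ is invertible and $U=U_0+Q$. Here $Q$ is compact, and $U_0$ is multiplication by $|\theta(yz)|^2$, which is bounded below by a positive constant.

Suppose that $\Pi_NUv_N\to0$ along a subsequence of unit vectors $v_N=\Pi_Nv_N$. Every weak limit point of $v_N$ is killed by $U$, so $v_N\to0$ weakly. Then $Qv_N\to0$, and hence $(U_0v_N,v_N)\to0$. This is impossible. So the $U_N^{-1}$ exist and are uniformly bounded for large $N$. Therefore
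\[
U_N^{-1}\Pi_Ng-\Pi_NU^{-1}g=U_N^{-1}\Pi_NU(1-\Pi_N)U^{-1}g\longrightarrow0 .
\]

\emph{Branching.} By symmetry and continuity we may assume $1<x<1/q$. Let $M$ be the matrix of the $H$-step from level $h$ with parameter $y=1/x$. On the unit circle, $1/[x,z]=y/\theta(yz^\pm)$. So column operations in \eqref{eq:skew} give
\[
\chi^h_{\lambda/\mu}(x)=\frac{y^{n-1}}{d(x)}\det\big[B^h_{l_i}(x),\ M(l_i,m_1),\dots,M(l_i,m_{n-1})\big]_{i=1}^n .
\]
Outside the unit circle, the nearest possible pole of $B^h_a/\theta(yz^\pm)$ is a simple pole at $z=x$. Hence
\[
x^bM(a,b)\longrightarrow\frac{B^h_a(x)}{(p)_\infty^2\,\theta(y^2)}\qquad(b\to\infty).
\]
Here $\theta(y^2)>0$, since $p<y^2<1$. The last determinant is thus a limit of positive multiples of the minors of $M$ with columns $b>m_1>\dots>m_{n-1}$. Since $d(x)>0$, we get $\chi^h_{\lambda/\mu}(x)\ge0$. Iterating \eqref{eq:branch} down to rank zero gives $\chi^h_\lambda(X)\ge0$.

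All weights in \eqref{eq:process} are now nonnegative, and their sum $Z$ is nonzero. The measure defined by \eqref{eq:cauchy} is the law of the last partition after $k$ $E$-steps and $m$ $H$-steps. \qed

\subsection{The converse}

\begin{thm}\label{thm:converse}
Let $0<p<1$ and $\kappa\in\Z$, fix a type, and let $g\not\equiv0$ be a multiplier. The following are equivalent.
\begin{enumerate}
\item[(i)] For every level $h$, we have $P_g^{h,h+\kappa}(\mu,\lambda)\ge0$ in all ranks and for all $\mu,\lambda$.
\item[(ii)] The same holds for infinitely many positive levels $h$.
\item[(iii)] $g=C\prod_{j=1}^k\theta(-y'_jz^\pm)\big/\prod_{j=1}^m\theta(y_jz^\pm)$, with $C>0$, $y'_j\in[q,1]$, $y_j\in[q,1)$ and $k-m=\kappa$.
\end{enumerate}
\end{thm}

We use Edrei's theorem \cite{Edr}. Let $g=\sum g_jz^j\not\equiv0$ converge near the unit circle, and let the matrix $[g_{j-i}]_{i,j\in\Z}$ be TN. The theorem implies that $g$ is meromorphic on $\C^*$, with all its zeros negative and all its poles positive.

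\begin{proof}
Theorem~\ref{thm:pos} and (T1) show that (iii) implies (i), which implies (ii). Assume (ii). It says that $M=M_g^{h,h+\kappa}$ is TN along a sequence $h\to\infty$. We take two limits of $M$. In both, the omitted terms of $B_a^h$ have bounded total size, and their exponents move infinitely far from the retained ones. Since $g_j\to0$ as $|j|\to\infty$, they do not contribute.

First keep $a$ and $b$ at fixed distances from a site near $h/2$. Only the term $z^a$ of $B_a^h$ contributes, and $M(a,b)\to g_{b-a}$. So Edrei's theorem applies to $g$.

Next take $a=h-i$ and $b=h+\kappa+j$, where $i>0$ and $j$ are fixed elements of $h-l_0+\Z$. Put $\zeta=qz$ and $G(\zeta)=z^{-\kappa}g(z)$. The contributing part of $B^h_a$ is $q^iz^h(\zeta^{-i}+\sigma\zeta^i)$. Hence $q^{-i-j}M(a,b)$ tends to
\[
\mathcal N(i,j)=u^{(i)}_j-\one_{j>0}\,\sigma u^{(i)}_{-j},\qquad\text{where}\quad G(\zeta)(\zeta^{-i}+\sigma\zeta^i)=\sum_ju_j^{(i)}\zeta^j\ \text{ on }|\zeta|=q .
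\]
So $\mathcal N$ is TN, with $i$ in decreasing order and $j$ in increasing order.

We claim that $G(\zeta)=G(1/\zeta)$. Choose a real polynomial $\pi$ in $\zeta+1/\zeta$, vanishing only at positive $\zeta$, such that $G_1=\pi G$ is holomorphic near $q\le|\zeta|\le1$. Fix a frequency $0<\omega<1$. For large $N$ put
\[
W=\sum_{N<i\le2N}\cos(\omega i)\,\zeta^i,\qquad \pi W=\sum_iv_i\zeta^i .
\]
Except within a bounded distance of $N$ and $2N$, the entry $v_i$ is either $0$ or $\pi(e^{\im\omega})\cos(\omega i)$. So $v$ has at most $\omega N/3.14\ldots+O(1)$ sign changes. Write this bound as $\varrho N+O(1)$, where $\varrho>0$ is the reciprocal of the half-period of $\cos(\omega\,\cdot)$.

We have $(v\mathcal N)_j=u_j-\one_{j>0}\,\sigma u_{-j}$, where the $u_j$ are the Laurent coefficients of $G_1(\zeta)\big(W(1/\zeta)+\sigma W(\zeta)\big)$. By the choice of $\pi$, these may be computed on $|\zeta|=1$. For $N+c\le j\le2N-c$ we get
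\[
(v\mathcal N)_{-j}\approx\operatorname{Re}\big(e^{\im\omega j}G_1(e^{\im\omega})\big),\qquad
(v\mathcal N)_{j}\approx\sigma\operatorname{Re}\big(e^{\im\omega j}\big(G_1(e^{-\im\omega})-G_1(e^{\im\omega})\big)\big).
\]
The errors tend to zero as $c\to\infty$, uniformly in $j$ and $N$, because the coefficients of $G_1$ are real and summable.

The zeros of $G_1$ are real, so $G_1(e^{\im\omega})\ne0$. Suppose that $G(e^{\im\omega})\ne G(e^{-\im\omega})$. Then both sinusoids have nonzero amplitude. In each half-period, each of them exceeds half its amplitude in absolute value at some site. Fixing $c$ large, we find at least $2\varrho N-O(1)$ sign changes in $v\mathcal N$. For large $N$ this contradicts (T4). So $G(\zeta)=G(1/\zeta)$ on an arc, and hence everywhere.

We have shown that $g(z)=g(1/z)=(qz)^{2\kappa}g(1/pz)$. The divisor of $g$ is therefore invariant under both reflections. It has even order at their fixed points $\pm1$ and $\pm1/q$, since $g$ and $G$ are symmetric. It is determined by the finitely many zeros in $[-1/q,-1]$ and poles in $(1,1/q]$. So $g$ has the divisor of a quotient as in (iii), for some $k$ and $m$.

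The ratio $g_1$ of $g$ to this quotient is holomorphic and nonzero on $\C^*$, and $g_1(z)=(qz)^{2(\kappa-k+m)}g_1(pz)$. Comparing winding numbers gives $\kappa=k-m$. Then $g_1$ is elliptic without poles, hence constant. The constant is positive because $g$ has nonnegative Laurent coefficients.
\end{proof}

\section{Explicit families}\label{sec:explicit}

We now compute the coefficients $c_\lambda$ of \eqref{eq:cauchy} in the main cases. Recall that $h=h_0+k-m$.

Define a dual type $S^\vee$ to be $\{1,2\}$, $\{1\}$, $\{2\}$ or $\emptyset$ according as $S\cap\{3,4\}$ is $\emptyset$, $\{3\}$, $\{4\}$ or $\{3,4\}$. Let $\phi_l^\vee$, $L^\vee$ and $\chi^\vee_\lambda$ denote its functions $\phi_l$, its sites, and its characters of rank $m$ at $p=0$. For $\lambda$ inside the rectangle with $n$ rows and $k$ columns, let $\tilde\lambda$ be the conjugate of the complement of $\lambda$.

\begin{thm}\label{thm:explicit}
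Let the $y_j$ be distinct points of $(q,1)$, and likewise the $y'_j$.
\begin{enumerate}
\item[(a)] If $p=0$, $k=0$, $m\le n$ and $S\cap\{1,2\}\ne\{2\}$, then $c_\lambda\propto s_\lambda(Y)$.
\item[(b)] If $p>0$, $k=0$, $m\le n$ and $h>0$, then $c_\lambda\propto q^{|\lambda|}\chi^\vee_\lambda(Y/q)$ for $\ell(\lambda)\le m$, and $c_\lambda=0$ otherwise.
\item[(c)] If $p>0$, $k=0$, $m=n$ and $S=\{1,2\}$, then the measure is \eqref{eq:fermi}.
\item[(d)] If $m=0$, then $c_\lambda\propto\chi^h_{\tilde\lambda}(y'_1,\dots,y'_k)$, taken in type $S'$, for $\lambda_1\le k$. Otherwise $c_\lambda=0$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) is \eqref{eq:classical}. In general, let $f$ be the theta quotient in \eqref{eq:cauchy}, and let $V$ be $f$ times the span in \eqref{eq:span}. The $c_\lambda$ are the Pl\"ucker coordinates of $V$ in the basis $B^h_a$.

For (b), every $g\in V$ satisfies \eqref{eq:theta}. Its poles in $1<|z|<1/p$ are at most simple and lie at $1/y_j$ and $y_j/p$. Define $\rho_j(g)$ by $z^{-h}g\sim\rho_j(g)/(1-y_jz)$ near $1/y_j$. By \eqref{eq:theta}, $z^{-h}g\sim-\sigma\rho_j(g)/(1-pz/y_j)$ near $y_j/p$. Also by \eqref{eq:theta}, the coefficient of $z^{h+l}$ in the expansion of $g$ on $|z|=1/p$ is $\sigma p^lg_{h-l}$. The residue theorem gives
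\begin{equation}\label{eq:res}
g_{h+l}-\sigma p^lg_{h-l}=\sum_{j=1}^m\rho_j(g)\big(y_j^l-\sigma(p/y_j)^l\big).
\end{equation}
The outer sites are $h+L^\vee$, and \eqref{eq:res} says that $\co g^h_{h+l}=\sum_j\rho_j(g)\,q^l\phi_l^\vee(y_j/q)$ for $l\in L^\vee$.

The space $V$ contains the $n-m$ functions $B_a^h$ with $a$ inner, and $\rho$ identifies the quotient with $\C^m$. So $c_\lambda$ vanishes unless all inner sites are occupied, that is, unless $\ell(\lambda)\le m$. In that case $c_\lambda\propto\det[q^{l_i-h}\phi^\vee_{l_i-h}(y_j/q)]_{i,j=1}^m$, which proves (b).

In (c) we have $h=0$, $\sigma=1$ and $\eta=-1$. So \eqref{eq:res} reads $(1+p^l)g_l=\sum_j\rho_j(g)\,q^l\phi_l(y_j/q)$. Take determinants, and note that $\chi^0_\lambda(X)\propto sp_\lambda(X)$.

For (d), there are $n+k$ inner sites. The space $V$ consists of the combinations of the corresponding $B_a^h$ that vanish at the $k$ points $-y'_j$. Its Pl\"ucker coordinates are the complementary minors
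\[
c_\lambda\propto(-1)^{|\lambda|}\det[B^h_{\tilde l_i}(-y'_j)]_{i,j=1}^k .
\]
Here the $\tilde l_i$ are the unoccupied inner sites, which are the particles of $\tilde\lambda$. By \eqref{eq:J}, replacing $-y'_j$ by $y'_j$ and $S$ by $S'$ cancels the sign.
\end{proof}

\begin{rem}
Take $S=\{1,2,3,4\}$ in (d), so that $S'=S$ and $h=n+k+1$. Then \eqref{eq:chi} is the Weyl--Kac formula \cite{Kac} for $C_n^{(1)}$ at level $k$, up to normalization. The measure $\chi^h_\lambda(X)\chi^h_{\tilde\lambda}(Y')$ is that of symplectic level--rank duality \cite{Has}. At $p=0$ it is the skew Howe measure of \cite{NNS}, with arbitrary parameters.

For the same type with $m=1$, $k=0$ and $n\ge2$, the function $\chi^h_\lambda$ of a nonempty one-row partition is the irreducible level $-1$ character of \cite[Theorem 2.1(a)]{KW2}, again up to normalization. The summation identities behind (b) and (c) are close relatives of the denominator identities for affine Lie superalgebras \cite{KW1,Gor,GR}, and we claim no novelty for them as identities.
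\end{rem}

\section{Conclusion and future outlook}\label{sec:end}

Three questions are left open.

First, we have not studied asymptotics. The rank and the parameters enter the kernel through the products $F_t$, so steepest descent on the torus is the natural tool. The main new feature would be the behaviour near the site $h$, where inner and outer particles meet.

Second, Theorem~\ref{thm:pos} gives positivity for each numerical value of $p$. We do not know whether $\chi^h_\lambda$ is proportional to the character of a module when $\lambda$ has several outer particles.

Third, $X$ is always a finite alphabet here. We have not deformed the signed measures of \cite{Bet,CM} in which $X$ is replaced by an arbitrary specialization.

\begin{thebibliography}{99}
\bibitem{And} T.~Ando, Totally positive matrices, \emph{Linear Algebra Appl.} 90 (1987).
\bibitem{Bet} D.~Betea, Correlations for symplectic and orthogonal Schur measures, arXiv:1804.08495.
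\bibitem{Bor} A.~Borodin, Periodic Schur process and cylindric partitions, \emph{Duke Math. J.} 140 (2007).
\bibitem{BFPS} A.~Borodin, P.~L.~Ferrari, M.~Pr\"ahofer and T.~Sasamoto, Fluctuation properties of the TASEP with periodic initial configuration, \emph{J. Stat. Phys.} 129 (2007).
\bibitem{BK} A.~Borodin and J.~Kuan, Random surface growth with a wall and Plancherel measures for $O(\infty)$, \emph{Comm. Pure Appl. Math.} 63 (2010).
\bibitem{BR} A.~Borodin and E.~M.~Rains, Eynard--Mehta theorem, Schur process, and their Pfaffian analogs, \emph{J. Stat. Phys.} 121 (2005).
\bibitem{CJ} Z.~Cai, B.~Jiang, N.~Jing, Z.~Li and Q.~Ye, Measures and generalizations of dual Littlewood identities, arXiv:2607.14362.
\bibitem{Cer} M.~Cerenzia, A path property of Dyson gaps, Plancherel measures for $Sp(\infty)$, and random surface growth, arXiv:1506.08742.
\bibitem{CM} C.~Cuenca and M.~Mucciconi, The symplectic Schur process, arXiv:2407.02415.
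\bibitem{Def} M.~Defosseux, Affine Lie algebras and conditioned space-time Brownian motions in affine Weyl chambers, arXiv:1410.7229.
\bibitem{Edr} A.~Edrei, On the generating function of a doubly infinite, totally positive sequence, \emph{Trans. Amer. Math. Soc.} 74 (1953).
\bibitem{Gor} M.~Gorelik, Weyl denominator identity for affine Lie superalgebras with non-zero dual Coxeter number, arXiv:0911.5594.
\bibitem{GR} M.~Gorelik and S.~Reif, Denominator identity for affine Lie superalgebras with zero dual Coxeter number, arXiv:1012.5879.
\bibitem{Has} K.~Hasegawa, Spin module versions of Weyl's reciprocity theorem for classical Kac--Moody Lie algebras, \emph{Publ. RIMS} 25 (1989).
\bibitem{Kac} V.~G.~Kac, \emph{Infinite dimensional Lie algebras}, 3rd ed., Cambridge University Press, 1990.
\bibitem{KW1} V.~G.~Kac and M.~Wakimoto, Integrable highest weight modules over affine superalgebras and number theory, arXiv:hep-th/9407057.
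\bibitem{KW2} V.~G.~Kac and M.~Wakimoto, On characters of irreducible highest weight modules of negative integer level over affine Lie algebras, arXiv:1706.08387.
\bibitem{KM} S.~Karlin and J.~McGregor, Coincidence probabilities, \emph{Pacific J. Math.} 9 (1959).
\bibitem{Kat} M.~Katori, Macdonald denominators for affine root systems, orthogonal theta functions, and elliptic determinantal point processes, arXiv:1804.07994.
\bibitem{KT} K.~Koike and I.~Terada, Young-diagrammatic methods for the representation theory of the classical groups of type $B_n$, $C_n$, $D_n$, \emph{J. Algebra} 107 (1987).
\bibitem{LLP} C.~Lecouvey, E.~Lesigne and M.~Peign\'e, Conditioned random walks from Kac--Moody root systems, arXiv:1306.3082.
\bibitem{NNS} A.~Nazarov, P.~Nikitin and A.~Selemenchuk, Christoffel transform and symplectic skew Howe duality, arXiv:2609.07310.
\bibitem{Oko} A.~Okounkov, Infinite wedge and random partitions, \emph{Selecta Math.} 7 (2001).
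\bibitem{RS} H.~Rosengren and M.~Schlosser, Elliptic determinant evaluations and the Macdonald identities for affine root systems, \emph{Compos. Math.} 142 (2006).
\end{thebibliography}

\end{document}
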